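\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathbb P}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}

\begin{document}

\title[Hurwitz curves with prescribed singularities]{Groups of Hurwitz curves with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kulikov, every Hurwitz $C$-group of degree $m$ is the fundamental group of the complement of an affine Hurwitz curve with ordinary $m$-fold points. We show that one singular point always suffices. For an arbitrary set $\Sigma$ of singularity types, we prove that an irreducible $C$-group with finite commutator subgroup is realized by a curve with singularities in $\Sigma$ if and only if it is generated by a meridian $x$ and the local subgroups through $x$ of types in $\Sigma$. The criterion extends to many groups with infinite commutator subgroup. In particular, if $x^N$ is central for some $N\leq 5$, then the group is realized by a curve with nodes and cusps if and only if it is generated by the conjugates $y$ of $x$ with $xyx=yxy$. For $N=6$ this is false.
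\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic 4-manifold with integral class $[\omega]$. Auroux and Katzarkov \cite{AK} showed that $X$ is a covering of $\CP^2$ branched along a Hurwitz curve $\bar H$ with ordinary cusps and nodes, some of the nodes possibly negative. In the opposite direction, a covering branched along $\bar H$ is specified by a permutation representation of $\pi_1(\CP^2\setminus\bar H)$. One would therefore like to know which groups arise from Hurwitz curves with singularities of given types, and above all from cuspidal ones. In this paper all singular points are complex analytic, so negative nodes are excluded (definitions are recalled in section \ref{cover}). We write $H=\bar H\cap\C^2$ for the part of $\bar H$ outside a generic line of the pencil, and call $\pi_1(\C^2\setminus H)$ the {\it group of} $\bar H$.

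A {\it $C$-group} is a group with generators $x_1,\dots,x_m$ and finitely many {\it $C$-relations} $x_i=wx_jw^{-1}$. The conjugates of the $x_i$ are its {\it $C$-generators}, and a {\it $C$-isomorphism} is an isomorphism preserving them. A $C$-group is {\it irreducible} if all $x_i$ are conjugate. It is a {\it Hurwitz $C$-group of degree $m$} if it has such a presentation with $x_1\cdots x_m$ central. Kulikov \cite[Theorems 6.1, 6.2]{Ku} proved that the groups of Hurwitz curves are exactly the Hurwitz $C$-groups, and that a group of degree $m$ is realized by a curve with many singular points $w^m=z^m$. Recently Suciu \cite{Su} found realizations of much smaller degree for several families of groups, again with ordinary multiple points. For curves with given singularities, the known general results are restrictions. There are conditions on the Alexander polynomial \cite{GK,AG}. Also, by a recent preprint of Li, Li and Sun \cite{LLS}, who attribute the smooth case to Gu, nodal symplectic curves are isotopic to algebraic ones, so their groups are abelian.

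We strengthen Kulikov's theorem in two ways. First, every Hurwitz $C$-group is the group of a curve with at most one singular point (Theorem \ref{one}). Second, and this is our main result, for a large class of groups we determine exactly which singularities suffice.

Let $G$ be a finitely generated group, generated by the conjugacy class $Q$ of an element $x$. Let $\sigma$ be a topological type of plane curve singularity. By a {\it local subgroup of type} $\sigma$ we mean the image of a homomorphism from the local fundamental group of $\sigma$ to $G$ that takes the meridians to $Q$. It {\it passes through} $x$ if some meridian goes to $x$. For a set $\Sigma$ of types, let $G_\Sigma(x)$ be the subgroup generated by $x$ and all local subgroups through $x$ of types in $\Sigma$. Assume that some power $x^N$ is central and that all local subgroups of types in $\Sigma$ have finite image in $G/\langle x^N\rangle$. We prove (Theorem \ref{main}) that {\it the group of some irreducible Hurwitz curve with singularities in $\Sigma$ maps onto $G$, with meridians going to $Q$, if and only if}
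\begin{equation}\label{crit}
G=G_\Sigma(x).
\end{equation}
If $G$ is a $C$-group, the epimorphism can be made a $C$-isomorphism.

The assumption holds for every $\Sigma$ if $[G,G]$ is finite. It holds for nodes and cusps if $N\leq5$, and thus for all groups generated by a class of involutions. In these cases $G$ comes from a curve with nodes and cusps if and only if it is generated by the elements $y\in Q$ with $xyx=yxy$, and then cusps alone suffice (Corollary \ref{cusp}). The bound $N\leq 5$ is sharp (Proposition \ref{six}), so the finiteness assumption cannot be dropped. We do not obtain a criterion for reducible curves, or for groups outside this class.

To prove that (\ref{crit}) is sufficient, we extend Kulikov's doubling formula so that it absorbs commutators (Theorem \ref{handles}). It is then enough to factor high powers of the full twist up to a bounded number of commutators, which is done in section \ref{pos}. We use there the stabilization idea of Conway and Parker (see \cite{FV}) and the displacement trick of Burago, Ivanov and Polterovich \cite{BIP} and Kotschick \cite{Ko}. To prove that (\ref{crit}) is necessary, we lift the curve to a covering, as Nori \cite{No} did in the algebraic case. We then close up a finite part of this covering to a symplectic 4-manifold that violates the adjunction inequality.

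\section{Tuples and their stabilizers}

Let $G$ be a group and $Q\subset G$ a union of conjugacy classes. A {\it tuple} is a finite, possibly empty, sequence $\uu=(u_1,\dots,u_m)$ of elements of $Q$. Put $|\uu|=m$ and $\alpha(\uu)=u_1\cdots u_m$. Concatenation of tuples is written as a product. A tuple is {\it central} if $\alpha(\uu)$ is central in $G$, and {\it generating} if its entries generate $G$.

The braid group $Br_m$ acts on the right on tuples of length $m$: the standard generator $a_i$ replaces $(u_i,u_{i+1})$ by $(u_iu_{i+1}u_i^{-1},u_i)$. Thus, when two neighbours are exchanged by $a_i^{\pm1}$, we may choose which of them stays unchanged. We write $\uu\sim\vv$ for tuples in one orbit, and $\Gamma(\uu)$ for the stabilizer of $\uu$. The full twist $\Delta_m^2=(a_1\cdots a_{m-1})^m$ conjugates all entries by $\alpha(\uu)$. A {\it half-twist} is a braid $ba_ib^{-1}$. It fixes $\uu$ if and only if the entries $i$ and $i+1$ of $\uu b$ coincide. For $b_1,\dots,b_n\in Br_m$, let $G(b_1,\dots,b_n)$ be the group generated by $x_1,\dots,x_m$ with the relations saying that each $b_i$ fixes $(x_1,\dots,x_m)$.

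For a singularity type $\sigma$ of multiplicity $p$, let $\beta_\sigma\in Br_p$ be its braid monodromy under a generic projection. The local fundamental group is $G(\beta_\sigma)$. So the local subgroups of type $\sigma$ through $x$ are the subgroups generated by tuples that are fixed by $\beta_\sigma$ and have $x$ as an entry.

Let $M_\Sigma(\uu)$ be the monoid generated by those elements of $\Gamma(\uu)$ that are conjugate in $Br_m$ to $a_1$ or to some $\beta_\sigma$, $\sigma\in\Sigma$. Put $M_0=M_\emptyset$. These monoids are invariant under conjugation in $\Gamma(\uu)$. Hence factors from them may be moved to the right in any product in $\Gamma(\uu)$, which we do without comment.

An {\it embedding} of $\uu$ in $\bt$ is a braid $b$ such that $\bt b=\uu\vv$ for some $\vv$. It induces a homomorphism $\Gamma(\uu)\to\Gamma(\bt)$, $c\mapsto bcb^{-1}$, taking $M_\Sigma(\uu)$ into $M_\Sigma(\bt)$. Embeddings can be composed, and a segment of $\bt$ is embedded by carrying it to the front unchanged. We write $\tau(\uu)$ both for $\Delta^2_{|\uu|}$ and for its image $b\Delta^2_{|\uu|}b^{-1}$ under an embedding.

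\begin{claim}\label{central}
Let $\uu$ be central. Then $\uu\vv\sim\vv\uu$ for every $\vv$. If $g$ lies in the subgroup generated by $\vv$, then some braid commuting with $Br_{|\uu|}$ takes $\uu\vv$ to $(g\uu g^{-1})\vv$.
\end{claim}

\proof Treat the strings of $\uu$ as one cable. The cable can pass an entry $v$ so that $\uu$ is unchanged and $v$ is conjugated by $\alpha(\uu)^{\pm1}$, hence unchanged too. It can also pass $v$ so that $v$ is unchanged and $\uu$ is conjugated by $v^{\pm1}$. Go out in one way and come back in the other. \qed

\medskip
In the next two lemmas $Q$ is the class of an element $x$ with $x^N$ central. The {\it block} $\bar y$ is the tuple consisting of $N$ copies of $y\in Q$, and a {\it block tuple} is a product of blocks. By Claim \ref{central}, blocks commute with all tuples up to equivalence. Moreover, in the presence of a tuple $\vv$, a block may be conjugated by any element of the subgroup generated by $\vv$. For $\uu=(u_1,\dots,u_m)$, let $\uu'$ consist of $N-1$ copies of $u_m$, then $N-1$ copies of $u_{m-1}$, and so on. Then
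\begin{equation}\label{complete}
\uu'\uu\sim\bar u_1\cdots\bar u_m .
\end{equation}

\begin{lem}\label{block}
Suppose that the subgroup $L$ generated by a tuple $\ww$ has finite image in $G/\langle x^N\rangle$. Then some power $\ww^q$ is equivalent to a block tuple containing $\bar y$ for each entry $y$ of $\ww$.
\end{lem}

\proof All entries below belong to the finite set of $L$-conjugates of entries of $\ww$. A long enough tuple in this set has $N$ equal entries, which can be carried to the front unchanged. So each such tuple is equivalent to $\bb\rr$, where $\bb$ is a block tuple and $\rr$ has bounded length. Fix one such decomposition for every tuple. Starting with the empty tuple $\rr_0$, define $\rr_j\ww\sim\bb_{j+1}\rr_{j+1}$. Then $\ww^j\sim\bb_1\cdots\bb_j\rr_j$, and the sequence $\rr_j$ is eventually periodic. Choose $j\geq1$ with $\rr_{2j}=\rr_j$, and put $\vv=\ww^j$, $\bb=\bb_{j+1}\cdots\bb_{2j}$. We get $\vv^2\sim\bb\vv$.

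It follows that $\bb$ and $\vv$ have equally many entries in each conjugacy class of $L$. Hence $\bb^N$ and $\bb_0=\bar v_1\cdots\bar v_{|\vv|}$ have equally many blocks in each class. Since $\vv$ generates $L$, we have $\bb^N\vv\sim\bb_0\vv$. By (\ref{complete}),
$$\vv^{N+1}\sim\bb^N\vv\sim\bb_0\vv\sim\vv'\vv^2\sim\bb\,\vv'\vv\sim\bb\,\bb_0 .$$
\qed

\begin{lem}\label{homog}
Let $\ff$ be a generating block tuple. Put $\bt_s=\ff\bar x^s$ and $\Gamma_s=\Gamma(\bt_s\bt_s)$, and let $|\uu|\leq s$. Then $\uu$ embeds in $\bt_s$. Any two embeddings of $\uu$ in the first factor of $\bt_s\bt_s$ induce homomorphisms $\Gamma(\uu)\to\Gamma_s$ that are conjugate in $\Gamma_s$. If $\uu$ is central, the same holds for an embedding of $\uu$ and an embedding of $g\uu g^{-1}$, for any $g\in G$.
\end{lem}

\proof Put $\bb=\bar u_1\cdots\bar u_{|\uu|}\sim\uu'\uu$. We have $\bt_s\sim\ff\bb\bar x^{s-|\uu|}$, which gives an embedding. Now let $\bt_sb_1=\uu\vv_1$ and $\bt_sb_2=(g\uu g^{-1})\vv_2$, where $g=1$ or $\uu$ is central. By Claim \ref{central}, $\uu\vv_1\ff\sim\uu\vv_2\ff$. Therefore
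$$\vv_1\ff\bb\sim\uu'\uu\vv_1\ff\sim\uu'\uu\vv_2\ff\sim\vv_2\ff\bb,$$
and so $\vv_1\bt_s\sim\vv_2\bt_s$. Using Claim \ref{central} again, we get a braid $c$ that commutes with $Br_{|\uu|}$ and takes $\uu\vv_1\bt_s$ to $(g\uu g^{-1})\vv_2\bt_s$. The element $b_1cb_2^{-1}\in\Gamma_s$ conjugates one homomorphism into the other. \qed

\medskip
We write $[a,b]=aba^{-1}b^{-1}$.

\begin{lem}[\cite{BIP}]\label{displ}
Let $\Gamma_0\subset\Gamma$ be groups and $\varphi\in\Gamma$. Suppose that the subgroups $\varphi^j\Gamma_0\varphi^{-j}$, $0\leq j\leq g$, commute pairwise. Then a product of $g$ commutators in $\Gamma_0$ is a product of two commutators in $\Gamma$.
\end{lem}

\proof Let $c_1,\dots,c_g$ be the commutators, and put $a=\prod_{j=0}^{g-1}\varphi^j(c_{j+1}\cdots c_g)\varphi^{-j}$. Then $c_1\cdots c_g=[a,\varphi]\prod_{j=1}^g\varphi^jc_j\varphi^{-j}$, and the last product is a single commutator. \qed

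\section{Full twist factorizations with commutators}

Divide the strings of $Br_{km}$ into $k$ consecutive cables of $m$ strings. For $b\in Br_m$, let $b^{(j)}$ be its copy on the $j$-th cable. We identify $b$ with $b^{(1)}$, and put $\delta_j=(\Delta_m^2)^{(j)}$. Let $\hat a_j$ be the positive crossing of the cables $j$ and $j+1$. The half-twist
$$h_{i,j}=(a_i\cdots a_{j-2})\,a_{j-1}\,(a_i\cdots a_{j-2})^{-1},\qquad i<j,$$
fixes a tuple if and only if the entries $i$ and $j$ coincide. Put
$$\rho_1=h_{m,2m}\cdots h_{2,m+2}\,h_{1,m+1}.$$
Let $\rho_j$ be the same braid on the cables $j$ and $j+1$, and let $R=\rho_1\cdots\rho_{k-1}$. The following lemma is a form of the lemma behind Kulikov's doubling formula.

\begin{lem}\label{rho}
We have $\hat a_j=\rho_j\delta_j=\delta_{j+1}\rho_j$. Conjugation by $\rho_j$ exchanges $b^{(j)}$ and $b^{(j+1)}$.
\end{lem}

\proof Let $j=1$. Put $E_i=a_i\cdots a_{m+i-1}$ and $C_i=a_i\cdots a_{m+i-2}$. Then $h_{i,m+i}=E_iC_i^{-1}$ and $C_{i+1}^{-1}E_i=E_iC_i^{-1}$. Hence $\rho_1=E_m\cdots E_1C_1^{-m}=\hat a_1\delta_1^{-1}$. The rest follows, since conjugation by $\hat a_1$ exchanges $b^{(1)}$ and $b^{(2)}$. \qed

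\medskip
By the lemma, $\hat a_1\cdots\hat a_{k-1}=\delta_2\cdots\delta_kR$, and $R\delta_jR^{-1}=\delta_{j+1}$ with indices modulo $k$. Cabling the full twist of $Br_k$ gives $\Delta^2_{km}=(\hat a_1\cdots\hat a_{k-1})^k\delta_1\cdots\delta_k$. We obtain
\begin{equation}\label{formula}
\Delta^2_{km}=(\delta_1\cdots\delta_k)^kR^k=\delta_1^{k^2}\,(DRD^{-1})\,R^{k-1},\qquad D=(\delta_1\delta_2^2\cdots\delta_k^k)^k .
\end{equation}
For $k=2$ the first equality is the doubling formula of \cite{Ku}. The $\rho_j$ belong to $M_0(\uu^k)$ for every tuple $\uu$ of length $m$. If $\alpha(\uu)^k$ is central, then $D\in\Gamma(\uu^k)$, and so
\begin{equation}\label{power}
\tau(\uu^k)\in\tau(\uu)^{k^2}M_0(\uu^k).
\end{equation}

\begin{thm}\label{handles}
Let $\uu$ be a central tuple of length $m$. Suppose that
$$\Delta_m^{2k^2}=b\,[c_1,d_1]\cdots[c_g,d_g],\qquad b,c_i,d_i\in\Gamma(\uu),\quad k\geq4g+2 .$$
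Then $\Delta^2_{km}=b\,h_1\cdots h_l$ for some half-twists $h_i\in\Gamma(\uu^k)$. Moreover, in $G(h_1,\dots,h_l)$ we have $x_{i+m}=x_i$ for all $i$, and $(x_1,\dots,x_m)$ is fixed by $c_1,\dots,c_g$.
\end{thm}

\proof Put $\rho=\rho_1$. The word $(DRD^{-1})R^{k-2}$ contains at least $4g$ letters $\rho$. Moving them to the left, we write it as $\rho^{4g}W$ with $W\in M_0(\uu^k)$. Since $\rho^2$ commutes with $Br_m$, formula (\ref{formula}) gives
$$\Delta^2_{km}=b\cdot\prod_{i=1}^g\bigl([c_i,d_i]\rho^4\bigr)\cdot W\cdot R .$$
Write $(a,a')$ for $a^{(1)}a'^{(2)}$. For $a\in\Gamma(\uu)$ put $\rho_a=a\rho a^{-1}=(a,a^{-1})\rho$. This is a product of $m$ half-twists in $\Gamma(\uu^k)$. We have $\rho_a\rho_{a'}=(aa'^{-1},a^{-1}a')\rho^2$, whence
$$\rho_c\,\rho_{cd^{-1}}\,\rho_{d^{-1}}\,\rho=(cdc^{-1},d^{-1})(d^{-1},d)\rho^4=[c,d]\rho^4 .$$
This yields the factorization. The half-twists of the last factor $R$ give the relations $x_{i+m}=x_i$. The tuple of generators is fixed by $\rho_{c_i}$ and by $\rho$, and therefore by $(c_i,c_i^{-1})$. \qed

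\medskip
When all $d_i$ are trivial, this amounts to conjugating parts of a factorization, a device used in \cite{Mo,ADK,Ku,Su}. It allows us to add relations, as in \cite{Ku}.

\begin{prop}\label{rel}
Let $\uu$ be a central tuple of length $m$, and let $\mathcal R$ be a finite set of $C$-relations in $x_1,\dots,x_m$ satisfied by $\uu$. Then for some $n$ there are half-twists $h_i\in\Gamma(\uu^n)$ with
$$\Delta^2_{nm}=\Delta_m^{2n^2}h_1\cdots h_l ,$$
such that $G(h_1,\dots,h_l)$ is generated by $x_1,\dots,x_m$ and these satisfy $\mathcal R$.
\end{prop}

\proof Add to $\mathcal R$ the relations saying that $x_1\cdots x_m$ is central. Modulo these, conjugation by $x_j^{-1}$ equals conjugation by $x_{j+1}\cdots x_mx_1\cdots x_{j-1}$. So we may assume that every relation is $x_i=wx_jw^{-1}$ with a positive word $w$. Let $\lambda$ exceed the lengths of these words by at least $2$.

Given such a relation, choose among $x_1,\dots,x_{\lambda m}$ a subsequence whose indices modulo $m$ spell $x_i$, then $w$, then $x_j$. Carry its last term to the left until it is next to its first term. On the way, conjugate it by the chosen entries and leave it unchanged at all other entries. The half-twist on the resulting pair fixes $\uu^\lambda$, and modulo the equalities $x_{i+m}=x_i$ it imposes the given relation. These equalities are imposed by the half-twists $h_{i,i+m}$.

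Let $c_1,\dots,c_g$ be all these half-twists and $k=4g+2$. Apply Theorem \ref{handles} to $\uu^\lambda$ with $d_i=1$ and $b=\Delta_{\lambda m}^{2k^2}$. By (\ref{power}), $b\in\Delta_m^{2\lambda^2k^2}M_0(\uu^\lambda)$, so we can take $n=k\lambda$. \qed

\section{Factorizations with prescribed singular factors}\label{pos}

In this section $Q$ is the class of an element $x$ with $x^N$ central.

\begin{lem}\label{tangent}
Let $\ff_1,\dots,\ff_r$ be block tuples, possibly empty. Put $\ff=\ff_1\cdots\ff_r$ and $\bt=\ff\bar x^s$, where $s>r$. Then, for suitable embeddings in $\bt$ and all $e\geq1$,
$$\tau(\bt)^e\in\tau(\ff)^e\cdot\prod_{i=1}^r\tau(\ff_i\bar x)^{se}\,\tau(\ff_i)^{-se}\cdot M_0(\bt).$$
\end{lem}

\proof Put $n=r+s$, and consider the braid
$$\varepsilon=(a_{n-1}\cdots a_{r+1})(a_r\cdots a_1a_1\cdots a_r)\in Br_n .$$
It is obtained from the periodic braid $a_s\cdots a_2a_1^2\in Br_{s+1}$, whose $s$-th power is $\Delta^2_{s+1}$, by replacing the first string with $r$ parallel strings. So $\varepsilon$ commutes with $\Delta_r^2$, and $\Delta_n^2=\Delta_r^2\varepsilon^s$. Put $b_{i,j}=(a_{j-1}\cdots a_{i+1})a_i(a_{j-1}\cdots a_{i+1})^{-1}$. Then
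$$a_r\cdots a_1a_1\cdots a_r=b_{1,r+1}^2\cdots b_{r,r+1}^2,\qquad (a_{j-1}\cdots a_{r+1})\,b_{i,r+1}=b_{i,j}\,(a_{j-1}\cdots a_{r+1}).$$
Therefore, with $B_i=b^2_{i,n+1-i}$,
\begin{equation}\label{eps}
\varepsilon=(B_1a_{n-1})(B_2a_{n-2})\cdots(B_ra_{n-r})\cdot a_{n-r-1}\cdots a_{r+1}.
\end{equation}
The arcs defining $B_1,\dots,B_r$ are nested, hence disjoint.

Now replace the $n$ strings by cables carrying $\ff_1,\dots,\ff_r,\bar x,\dots,\bar x$. Denote cabled braids by hats, and the full twist of the $j$-th cable by $\delta_j$. All cables are central, so $\hat B_i$ and the $\hat a_j$ with $j>r$ lie in $\Gamma(\bt)$. We have
$$\tau(\bt)=\tau(\ff)\cdot\hat\varepsilon^{\,s}\cdot(\delta_{r+1}\cdots\delta_n),$$
and the three factors commute. For $j>r$, Lemma \ref{rho} gives $\hat a_j=\delta_{j+1}\rho_j$, where $\rho_j$ and $\delta_{j}$, $\delta_{j+1}$ lie in $M_0(\bt)$. So (\ref{eps}) gives $\hat\varepsilon\in T_1\cdots T_rM_0(\bt)$, where $T_i=\hat B_i\delta_{n+1-i}$. The $T_i$ are supported in disjoint discs. The full twist of the $i$-th disc is $\hat B_i\delta_i\delta_{n+1-i}$, so $T_i=\tau(\ff_i\bar x)\tau(\ff_i)^{-1}$, and these two factors commute. It remains to take powers. \qed

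\begin{lem}\label{cheap}
Let $\ff$ be a generating block tuple with $j$ blocks, and let $e\geq1$. For all sufficiently large $s$ there are embeddings of $\ff$ and $\bar x^j$ in $\bt_s=\ff\bar x^s$ such that $\tau(\ff)^e\tau(\bar x^j)^{-e}$ is a product of two commutators in $\Gamma(\bt_s)$.
\end{lem}

\proof Put $s_0=3|\ff|$ and $\ww=\bt_{s_0}\bt_{s_0}$. By Lemma \ref{homog}, each block tuple $\bb$ with $|\bb|\leq s_0$ defines a class $\phi(\bb)$ of $\tau(\bb)$ in the abelianization of $\Gamma(\ww)$. This class depends only on the equivalence class of $\bb$. Let $\bb$ have $j$ blocks. The lantern relation for three cables carrying $\bb,\ff,\ff$ gives
$$\phi(\bb\ff\ff)+\phi(\bb)+2\phi(\ff)=2\phi(\bb\ff)+\phi(\ff\ff).$$
By Claim \ref{central}, the equivalence classes of $\bb\ff$ and $\bb\ff\ff$ do not depend on $\bb$. Hence $\phi(\ff)=\phi(\bar x^j)$.

So $\tau(\ff)^e\tau(\bar x^j)^{-e}$ is a product of some number $g$ of commutators in $\Gamma(\ww)$. By Lemma \ref{displ}, with $\varphi=\hat a_1\cdots\hat a_g$, it is a product of two commutators in $\Gamma(\ww^{g+1})$. Finally, $\ww^{g+1}$ embeds in $\bt_s$ for large $s$. \qed

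\begin{claim}\label{puiseux}
For every singularity type $\sigma$ of multiplicity $p$, some power $\beta_\sigma^\ell$, $\ell\geq1$, is a product of pairwise commuting braids of the form $b\Delta_j^2b^{-1}$, one of which is $\Delta_p^2$.
\end{claim}

\proof After a substitution $z=t^\ell$, the germ splits into graphs of distinct holomorphic functions $w_1(t),\dots,w_p(t)$ vanishing at $0$. For each $\nu\geq1$, divide these into classes by congruence modulo $t^\nu$. For small $|t|$, the classes with at least two elements, for all $\nu$, are enclosed by discs that are pairwise nested or disjoint. As $t$ goes around $0$, each class contributes one full twist of its disc. For $\nu=1$ there is only one class. \qed

\begin{prop}\label{suff}
Let $G$ be generated by finitely many local subgroups through $x$ of types in $\Sigma$, each having finite image in $G/\langle x^N\rangle$. Then there is a generating block tuple $\uu$ with $\tau(\uu)\in M_\Sigma(\uu)$.
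\end{prop}

\proof Each of the given subgroups is generated by a tuple $\yy$ that contains $x$ and is fixed by some $\beta_\sigma$, $\sigma\in\Sigma$. By Claim \ref{puiseux}, $\beta_\sigma^\ell$ is a product of commuting twists $\tau(\vv)$, for certain tuples $\vv$ embedded in $\yy$, one of which is $\yy$ itself. Let $\vv_1,\dots,\vv_\mu$ be the list, with repetitions, of all these tuples for all $\yy$.

By Lemma \ref{block}, there is $q$ such that each $\vv_\nu^q$ is equivalent to a block tuple $\bb_\nu$. In particular, $\alpha(\vv_\nu)^q$ is central. After doubling $q$ and permuting blocks, we may assume the following. If $\vv_\nu$ is one of the $\yy$, then $\bb_\nu$ ends with $\bar x$, and its other blocks still include $\bar y$ for each entry $y$ of $\yy$.

For each $\bb_\nu=\bar y_1\cdots\bar y_h$ and each $i=1,\dots,h$, choose $g\in G$ with $gy_ig^{-1}=x$, taking $g=1$ if $y_i=x$. Put
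$$\ff_{\nu,i}=g(\bar y_1\cdots\bar y_{i-1})g^{-1},\qquad\text{so that}\qquad \ff_{\nu,i}\,\bar x=g(\bar y_1\cdots\bar y_i)g^{-1}.$$
Let $\ff$ be the product of all $\ff_{\nu,i}$. It is a generating block tuple. Let $j$ be its number of blocks.

All choices so far are fixed. Now let $e\geq1$ be arbitrary. Take $s$ larger than the number of the $\ff_{\nu,i}$ and the lengths of all tuples above, and so large that Lemma \ref{cheap} holds with exponent $4e$. We work in $\Gamma_s=\Gamma(\bt_s\bt_s)$ and put $M=M_\Sigma(\bt_s\bt_s)$. Write $a\succeq b$ if $a$ is a product of $b$, an element of $M$, and a number of commutators of $\Gamma_s$ that is bounded independently of $e$ and $s$. In this relation we may permute a bounded number of factors and replace each by a conjugate. So, by Lemma \ref{homog}, the choice of embeddings in the first factor $\bt_s$ does not matter, and neither do the conjugations by the elements $g$ above.

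Put $n=4es$. By (\ref{power}) with $k=2$ and Lemma \ref{tangent},
$$\tau(\bt_s\bt_s)^e\succeq\tau(\bt_s)^{4e}\succeq\tau(\ff)^{4e}\prod_{\nu,i}\tau(\ff_{\nu,i}\bar x)^n\,\tau(\ff_{\nu,i})^{-n}.$$
By Lemma \ref{cheap}, $\tau(\ff)^{4e}\succeq\tau(\bar x^j)^{4e}\succeq1$. The product over $i$ telescopes to $\tau(\bb_\nu)^n$. By (\ref{power}) and the choice of the $\vv_\nu$,
$$\prod_\nu\tau(\bb_\nu)^n\succeq\prod_\nu\tau(\vv_\nu)^{q^2n}\succeq\prod_{\yy}\beta_\sigma^{\ell q^2n}\succeq1 .$$
In the last product, $\sigma$ and $\ell$ depend on $\yy$, and $\beta_\sigma\in\Gamma(\yy)$ is transported by an embedding of $\yy$.

Thus there is a number $g_0$ such that, for every $e$ and a suitable $s$, the braid $\tau(\bt_s\bt_s)^e$ is a product of an element of $M$ and $g_0$ commutators. Take $k=4g_0+2$ and $e=k^2$. By Theorem \ref{handles}, the tuple $\uu=\bt_s^{2k}$ has the required property. \qed

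\section{Coverings branched along Hurwitz curves}\label{cover}

Fix a pencil of lines in $\CP^2$. A {\it Hurwitz curve} $\bar H$ is the image of a closed oriented surface under a smooth map that misses the centre of the pencil. Outside a finite set $Z\subset\bar H$ the map is an embedding positively transverse to the lines. Near $Z$ the image is a complex analytic curve, finite over the pencil. The curve is {\it irreducible} if the surface is connected.

We use the following facts (see \cite{Mo} and \cite[sections 5, 6]{Ku}). A curve of degree $d$ has a braid monodromy factorization $\Delta_d^2=b_1\cdots b_l$, with one factor for each point of $Z$, conjugate to the local braid monodromy there. Half-twists correspond to simple tangencies with the lines. The group of the curve is $G(b_1,\dots,b_l)$, and $\pi_1(\CP^2\setminus\bar H)$ is its quotient by the central element $x_1\cdots x_d$. The curve is irreducible if and only if the $x_i$ are conjugate. Conversely, every factorization of $\Delta_d^2$ into conjugates of braid monodromies of analytic germs comes from a Hurwitz curve with these germs.

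We also need the adjunction inequality \cite{Ta,KM,MST}: {\it in a closed symplectic $4$-manifold with $b_+>1$, a smoothly embedded closed connected oriented surface $C$ of genus $g\geq1$ with $C^2>0$ satisfies $C^2\leq2g-2$.}

A {\it local group} of $\bar H$ is the image in $\pi_1(\C^2\setminus H)$ of the local fundamental group at a smooth or singular point of $H$, for some choice of connecting path.

\begin{prop}\label{nec}
Let $\bar H$ be an irreducible Hurwitz curve with group $\pi$, and let $x\in\pi$ be a meridian. Let $K\subset\pi$ be a subgroup containing the centralizer of $x$ and all local groups through $x$. If every local group has only finite orbits on $\pi/K$, then $K=\pi$.
\end{prop}

\proof Assume that $K\neq\pi$.

{\it Step 1. Lifting the curve.} Let $\mathcal X\to\C^2$ be the connected covering branched along $H$ that corresponds to $K$. It may have infinitely many sheets, but the preimage of a small ball is a disjoint union of finite branched coverings. The smooth part of $H$ is connected, and the fundamental group of its punctured tubular neighbourhood centralizes the meridian $x$. So this neighbourhood lifts to $\mathcal X$. Let $C_0$ be the closure of the resulting lift of the smooth part. At a singular point, each lifted branch lies in a one-sheeted component, because the local groups through $x$ lie in $K$. Thus the covering is a local homeomorphism along $C_0$.

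Let $\Phi$ be a large disc in a generic line of the pencil, $P=\Phi\cap H$ and $d=|P|$. The preimage $\widetilde\Phi$ of $\Phi$ is connected. The set $P_0=\widetilde\Phi\cap C_0$ maps bijectively to $P$. The loop $\partial\Phi$ is central in $\pi$, so it acts trivially on $\pi/K$. Hence $\partial\widetilde\Phi$ consists of at least two circles, each mapping homeomorphically to $\partial\Phi$. Fix one of them, $\gamma$. Let $t$ be the Dehn twist in a thin collar of $\partial\Phi$, and $t_0$ the twist in the lifted collar at $\gamma$. Enlarge this lifted collar by thin fingers to an annulus $A\subset\widetilde\Phi$ that contains $P_0$ in its interior, and meets no other point over $P$ and no other lifted collar.

Let $b_1\cdots b_l=\Delta_d^{14}$ be the braid monodromy factorization repeated seven times. Represent $b_i$ by a diffeomorphism supported in a disc $\Phi_i\subset\Phi$, namely by the monodromy of the analytic germ in a bidisc $\Phi_i\times D_i$. Its lift $\tilde b_i$ preserves $P_0$. It is supported in the preimage of $\Phi_i$, which is a disjoint union of compact connected surfaces $V$. On each $V$ it is the monodromy of a holomorphic fibration $\mathcal V\to D_i$, which is a product near $\partial V\times D_i$. Here $\mathcal V$ is the minimal resolution of the corresponding finite covering of the bidisc. If $V$ meets $P_0$, then $\mathcal V$ is a copy of the bidisc. Fix an isotopy of $(\Phi,P)$ relative to $\partial\Phi$ from $b_1\cdots b_l$ to $t^7$, and lift it to $\widetilde\Phi$.

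{\it Step 2. Truncation.} Choose a compact connected subsurface $F\subset\widetilde\Phi$ that is a neighbourhood of the following compact sets: two boundary circles of $\widetilde\Phi$, one of them $\gamma$; the track of $A$ under the lifted isotopy; and all surfaces $V$ that meet one of the successive images of $A$ under the factors of $\tilde b_1\cdots\tilde b_l$. Let $b_i'$ equal $\tilde b_i$ on the surfaces $V$ contained in $F$, and the identity elsewhere. Then $b_1'\cdots b_l'$ agrees with $\tilde b_1\cdots\tilde b_l$ on $A$. By isotopy extension, there is an isotopy supported in $F$, equal to the lifted one on $A$, from $b'_1\cdots b'_l$ to $t_0^7\psi$, where $\psi$ is supported in the closure of $F\setminus A$.

Embed $F$ in a closed surface $S$ as follows. To the boundary circles of $F$ other than $\gamma$, attach one connected surface of genus $3$ having one extra boundary circle. Join this extra circle to $\gamma$ by a connected surface $O$ of large genus. Let $U$ be the union of small discs around the points of $P_0$ and a small disc $U_1\subset O$. Let $\mathcal M$ be the mapping class group of $S$ relative to $U$.

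The map $\psi$ is supported in a connected subsurface of genus at least $3$ whose complement $A\cup O$ is connected and contains $U$. The curve $\gamma$ is nonseparating; this is where we use the second boundary circle. So $t_0^7$ is also supported in a subsurface of genus $3$ with connected complement containing $U$. The mapping class groups of these subsurfaces are perfect \cite[Chapter 5]{FM}, so $\psi$ and $t_0^7$ are products of $g$ commutators in them, with $g$ independent of $O$. If the genus of $O$ is large, the classification of surfaces gives, for either subsurface, an element $\varphi\in\mathcal M$ whose powers $\varphi^0,\dots,\varphi^g$ take it to pairwise disjoint subsurfaces. By Lemma \ref{displ}, $t_0^7\psi$ is a product of four commutators in $\mathcal M$.

{\it Step 3. A closed $4$-manifold.} For each $i$, glue the fibrations $\mathcal V$ with $V\subset F$ to the product of $D_i$ with the rest of $S$. We get a holomorphic fibration over $D_i$ with general fibre $S$ and monodromy $b_i'$. Join these fibrations along a fibre. Then use the isotopy of Step 2 to glue in an $S$-bundle over a one-holed surface of genus $4$, trivial on $U$. The result is a closed 4-manifold $X$ fibred over a surface $\Pi$ of genus $4$. The centre of $U_1$ gives a section $E$ with $E^2=0$. The set $P_0$ sweeps out a closed curve $C$, disjoint from $E$, of degree $d$ over $\Pi$. It is irreducible because the $b_i$ permute $P$ transitively.

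The same gluing can be performed with $(\Phi,P)$, the maps $b_i$, and the trivial bundle over the surface of genus $4$. It gives a curve in a disc bundle over $\Pi$ with Euler number $7$, since the total monodromy is $\Delta_d^{14}$. By construction, a neighbourhood of $C$ maps to this bundle by a fibre-preserving local diffeomorphism. Hence the vertical tangent bundle has degree $7d$ on $C$. Smooth the singular points of $C$ holomorphically. We get a connected embedded surface $C'$, disjoint from $E$, with some number $r$ of positive simple tangencies to the fibres. Then
\begin{equation}\label{viol}
C'^2=7d+r,\qquad 2g(C')-2=6d+r .
\end{equation}
The class of $E$ is nonzero, since $E$ meets a fibre once. It has square $0$ and is orthogonal to the class $C'$ of positive square. Therefore $b_+(X)>1$.

{\it Step 4. $X$ is symplectic.} This is the argument of Thurston and Gompf \cite[Theorem 3.1]{Go}. Choose an almost complex structure on $X$ that makes the projection holomorphic and extends the complex structures over the discs $D_i$. The class dual to $E$ is positive on a fibre. By Zariski's lemma, we can add to it rational multiples of components of the singular fibres and obtain a class $c$ positive on every component of every fibre. Near each fibre, $c$ is represented by a closed form positive on the kernel of the differential of the projection. Indeed, near a regular fibre take an area form. Near a singular fibre $c$ is relatively ample, and we take a K\"ahler form. Patch these forms using a partition of unity on $\Pi$, and add a large multiple of an area form of $\Pi$. The resulting closed form tames the almost complex structure.

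Now (\ref{viol}) contradicts the adjunction inequality. \qed

\section{Fundamental groups of the complements of Hurwitz curves}

\begin{thm}\label{one}
Every Hurwitz $C$-group $G$ of degree $m$ is $C$-isomorphic to the group of a Hurwitz curve with at most one singular point. This point has the type $w^m=z^{mn^2}$, where $nm$ is the degree of the curve.
\end{thm}

\proof Apply Proposition \ref{rel} to the tuple of generators of a Hurwitz presentation and to its set of relations. The braid $\Delta_m^{2n^2}$ is the monodromy of the germ $w^m=z^{mn^2}$. So there is a curve with factorization $\Delta_m^{2n^2}\cdot h_1\cdots h_l$. All factors fix $\uu^n$, so the group of this curve maps onto $G$. It is generated by $x_1,\dots,x_m$, which satisfy the defining relations of $G$. Hence the map is a $C$-isomorphism. \qed

\medskip
Splitting the singular factor into $n^2$ factors $\Delta_m^2$, we recover Kulikov's theorem.

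\begin{thm}\label{main}
Let $G$ be a finitely generated group, generated by the conjugacy class $Q$ of an element $x$ such that $x^N$ is central for some $N\geq1$. Let $\Sigma$ be a set of singularity types such that all local subgroups of types in $\Sigma$ have finite image in $G/\langle x^N\rangle$. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] there are an irreducible Hurwitz curve $\bar H\subset\CP^2$ with singularities in $\Sigma$ and an epimorphism $\pi_1(\C^2\setminus H)\to G$ taking the meridians to $Q$;
\item[(ii)] $G=G_\Sigma(x)$.
\end{itemize}
Suppose that these conditions hold. If $x^N=1$, the epimorphism can be chosen to factor through $\pi_1(\CP^2\setminus\bar H)$. If $G$ is a $C$-group and $x$ is a $C$-generator, it can be chosen to be a $C$-isomorphism.
\end{thm}

\proof Assume (i), and choose a meridian mapping to $x$. The centralizer $Z_G(x)$ normalizes $G_\Sigma(x)$, so $G_\Sigma(x)Z_G(x)$ is a subgroup. Its preimage $K$ contains the centralizer of the meridian, the local groups through it, and the normal subgroup lying over $\langle x^N\rangle$. So $K$ satisfies the assumptions of Proposition \ref{nec}, and $G=G_\Sigma(x)Z_G(x)$. Thus $G_\Sigma(x)$ is normal. Since it contains $x$, it equals $G$.

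Assume (ii). There is a generating block tuple $\uu$, say of length $m$, with $\Delta_m^2\in M_\Sigma(\uu)$. For $G=\langle x\rangle$ take $\uu=\bar x$; otherwise use Proposition \ref{suff}. Let $\mathcal R$ be a finite set of $C$-relations, satisfied by $\uu$, that make all $x_i$ conjugate. In the factorization of Proposition \ref{rel}, write $\Delta_m^{2n^2}$ as a product of generators of $M_\Sigma(\uu)$. The corresponding curve is irreducible and has singularities in $\Sigma$. Its group maps onto $G$ by $x_i\mapsto u_i$. If $x^N=1$, then $\alpha(\uu^n)=1$, so the map factors through $\pi_1(\CP^2\setminus\bar H)$.

Finally, let $G$ be a $C$-group. Each of its original generators is conjugate to $u_1$ by a word in the $u_i$, and each $u_i$ is conjugate to an original generator. By Tietze transformations, $G$ has a finite presentation by $C$-relations on the entries of $\uu$. If we include these relations in $\mathcal R$, the epimorphism is a $C$-isomorphism. \qed

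\begin{cor}\label{finite}
Let $G$ be an irreducible $C$-group with finite commutator subgroup, $x$ a $C$-generator, and $\Sigma$ any set of singularity types. Then $G$ is $C$-isomorphic to the group of a Hurwitz curve with singularities in $\Sigma$ if and only if $G=G_\Sigma(x)$. In particular, every such $G$ is realized by a curve whose singular points are all double points of one type $w^2=z^n$.
\end{cor}

\proof Some power $x^N$ centralizes $[G,G]$, hence is central, and $G/\langle x^N\rangle$ is finite. So Theorem \ref{main} applies. The set $Q$ is finite, so some $a_1^n$ with $n\geq2$ fixes all pairs $(x,y)$, $y\in Q$. \qed

\medskip
In the same way, Theorem \ref{main} decides, for every finite group generated by a conjugacy class $Q$ and every $\Sigma$, whether it is the Galois group of a covering of $\CP^2$ branched along an irreducible Hurwitz curve with singularities in $\Sigma$ and meridians in $Q$.

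\begin{cor}\label{cusp}
Let $G$ be an irreducible $C$-group and $x$ a $C$-generator. Suppose that $[G,G]$ is finite, or that $x^N$ is central for some $1\leq N\leq5$. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $G$ is $C$-isomorphic to the group of a Hurwitz curve with only nodes and ordinary cusps;
\item[(b)] $G$ is $C$-isomorphic to the group of a Hurwitz curve with only ordinary cusps;
\item[(c)] $G$ is generated by the $C$-generators $y$ with $xyx=yxy$.
\end{itemize}
\end{cor}

\proof Modulo $x^N$, the local subgroups are quotients of $(\Z/N)^2$ or of the group $Br_3/\langle\!\langle a_1^N\rangle\!\rangle$, which is finite for $N\leq5$ \cite{Co}. So Theorem \ref{main} applies in both cases, and (c) implies (b). Clearly (b) implies (a). Let $L(x)$ be the subgroup generated by the elements in (c). If (a) holds, then $G$ is generated by $L(x)$ and elements commuting with $x$. These normalize $L(x)$, so $L(x)$ is normal and equals $G$. \qed

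\medskip
The same proof gives the version with epimorphisms, for any finitely generated group generated by the class of such an element $x$. If $xyx=yxy$, then $y$ is conjugate to $x$ by $xy\in L(x)$, so $L(y)=L(x)$. Thus (c) holds whenever $G$ is generated by a subset of $Q$ that is connected by braid relations. For example, consider a Coxeter group of finite rank whose diagram is connected by its edges labelled $3$, the other labels being arbitrary. It is a quotient of $\pi_1(\CP^2\setminus\bar H)$ for a curve $\bar H$ with cusps and no nodes. On the other hand, a dihedral group of order $2n$, with $n>3$ odd, is not a quotient of the group of any irreducible Hurwitz curve with nodes and cusps.

It remains to show that the finiteness assumption is needed.

\begin{prop}\label{six}
The irreducible Hurwitz $C$-group
$$G=\langle\,x,y,z\mid xyx=yxy,\ xzx=zxz,\ [x^6,y]=[x^6,z]=1\,\rangle$$
satisfies condition {\rm(c)}, but not condition {\rm(a)}, of Corollary \ref{cusp}.
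\end{prop}

\proof The element $x^6y^6z^6$ is central, so $G$ is a Hurwitz $C$-group, and (c) is clear. Put $A=Br_3/\langle\!\langle a_1^6\rangle\!\rangle$, and identify $a_1$ with $x$. The kernel $\mathcal N$ of $A\to\Z/6$ is the fundamental group of the sixfold cyclic covering $Y$ of $S^3$ branched along the trefoil. This is the Heisenberg nilmanifold \cite{Mi}. The element $x$ acts on $H_1(Y)=\Z^2$ as a rotation of order $6$, and hence trivially on the centre $[\mathcal N,\mathcal N]\simeq\Z$. An endomorphism of $\mathcal N$ with determinant $\kappa$ on $\Z^2$ acts on $H_3(Y)$ by $\kappa^2$.

Suppose that $G$ is the group of a curve $\bar H$ with nodes and cusps. The quotient $G/\langle x^6\rangle=A*_{\langle x\rangle}A$ has trivial centre, so the loop around the line at infinity dies in it. Identifying the two factors, we get an epimorphism $\theta\colon\pi_1(\CP^2\setminus\bar H)\to A$ taking meridians to conjugates of $x$. Remove small balls around the singular points, and let $W$ be the sixfold cyclic covering of what remains, branched along $\bar H$. Then $\theta$ induces a map from $W$ to the aspherical manifold $Y$. The degrees of this map on the components of $\partial W$ add up to zero.

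Over a node, the component is a lens space and the degree is $0$. Over each cusp it is a copy of $Y$, always with the same orientation. The map on it is induced by an endomorphism $\psi$ of $A$, which after conjugation fixes $x$. Its degree is a square. So all these degrees vanish, and each $\psi$ has determinant $0$ on $\Z^2$. As $\psi$ commutes with a rotation of order $6$, it is zero on $\Z^2$. Hence $\psi(\mathcal N)$ is central, and $\psi(A)$ is abelian.

Thus all local groups of $\bar H$ have finite abelian images in $A$. Proposition \ref{nec}, applied to the preimage in $G$ of the centralizer $Z_A(x)$, shows that $x$ is central in $A$. This is a contradiction. \qed

\end{document}
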